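\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[top=1.5cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\EE}{\mathscr{E}}

\begin{document}
\title{The Integral Chow Rings of the Classifying Spaces of \(F_4\) and \(E_6\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of the classifying space of the complex group \(F_4\). It is obtained from an explicit subring of the Weyl group invariants by adjoining six torsion classes. We then do the same for the simply connected group \(E_6\), where three torsion classes are needed. As a consequence, we determine the kernel and the image of the cycle map for both groups, which answers a question of N. Yagita.
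\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
All varieties and algebraic groups are defined over \(\mathbb{C}\), and \(E_6\) stands for the simply connected group.

The Chow ring \(CH^*BG\) of the classifying space of a linear algebraic group \(G\) was defined by B. Totaro in \cite{To1}. For reductive \(G\), it is the ring of characteristic classes of \(G\)-torsors with values in Chow groups. If \(G\) is connected and reductive, it agrees rationally with the ring of Weyl group invariants, but its integral structure is known for few groups. The following is the answer for the smallest exceptional group (see \cite{G}).
\begin{proposition}
Let \(c_i\) be the Chern classes of the seven-dimensional representation of \(G_2\). Then
\[CH^*BG_2\cong\Z[c_2,c_4,c_6,c_7]/(c_2^2-4c_4,\ 2c_7,\ c_2c_7).\]
\end{proposition}
Other known cases are the classical groups (see \cite{To1} and \cite{MV}), \(Spin_7\) (see \cite{G}), \(Spin_8\) (see \cite{MR}) and \(PGL_p\) for \(p\) prime (see \cite{Ve} and \cite{Vi}), where the answer is expressed through the integral Weyl invariants. For larger spin groups, recent work such as \cite{Ba} concerns the image of the restriction to a maximal torus.

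For the exceptional groups beyond \(G_2\), the literature contains partial results. The Brown--Peterson cohomology of their classifying spaces was studied in \cite{KoY} and, at odd primes, in \cite{KaY}, and their coniveau spectral sequences in \cite{KTY}. The closest work is \cite[\S 7]{Y}. There Yagita bounds the image of \(CH^*(BF_4)_{(3)}\) in cohomology, finds its torsion modulo the kernel of the cycle map, and gives the additive structure that would follow from Totaro's conjectural comparison with complex cobordism. He leaves open whether the class \(x_8^2\in H^{16}(BF_4;\F_3)\) is algebraic. Here we determine the whole ring, at all primes and unconditionally (see Theorem \ref{final}).
\begin{theorem}\label{F4}
There is an isomorphism of graded rings
\[CH^*BF_4\cong\Lambda[\gamma_7,\delta_{13},\zeta_5,\zeta_7,\zeta_{11},\zeta_{19}]/(\fa_2\gamma_7,\ \fa_3\delta_{13},\ \fa_2\zeta_i,\ \gamma_7\zeta_i,\ \zeta_i\zeta_j),\]
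where \(i,j\in\{5,7,11,19\}\) and the index of each generator is its codimension. The ring \(\Lambda/\fa_2\) is polynomial over \(\F_2\) on generators of degrees \(4,6,16,24\), and \(\Lambda/\fa_3\) is polynomial over \(\F_3\) on generators of degrees \(18,24\). The kernel of the cycle map to \(H^*(BF_4;\Z)\) is the ideal generated by the \(\zeta_i\).
\end{theorem}
The ring \(\Lambda\) is defined as follows. Let \(T\subseteq F_4\) be a maximal torus, \(S\) the symmetric algebra of its character lattice and \(I=S^W\) the ring of Weyl invariants. Let \(\sigma\in W\) be a Coxeter element of a subsystem of type \(A_2\times A_2\), so that \(1+\sigma+\sigma^2=0\) on the lattice. Set \(\Pi_2=\mathrm{Spec}(S/2)\), and let \(\Pi_3\subseteq\mathrm{Spec}(S/3)\) be the plane fixed by \(\sigma\). Then
\[\Lambda=\{f\in I\mid\textrm{all first partial derivatives of \(f\) vanish on \(\Pi_2\) and on \(\Pi_3\)}\},\qquad\fa_p=\{f\in\Lambda\mid f|_{\Pi_p}=0\}.\]

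We also treat \(E_6\), by means of its subgroup \(F_4\times\mu_3\), where \(\mu_3\) is the centre. Let \(I'\) be the ring of integral Weyl invariants of \(E_6\) and let \(\rho:I'\longrightarrow S[t]/(3t)\) be the restriction to \(T\times\mu_3\). Let \(\Lambda'\) consist of those \(f\in I'\) for which \(\rho(f)\) is represented by an element of \(\Lambda[t]\). Let \(\fa_2'\) and \(\fa_3'\) be the kernels of the maps \(\Lambda'\longrightarrow S/2\) and \(\Lambda'\longrightarrow\F_3[\Pi_3][t]\) induced by \(\rho\).
\begin{theorem}\label{E6}
There is an isomorphism of graded rings
\[CH^*BE_6\cong\Lambda'[\gamma_7,\delta_{13},\zeta_3]/(\fa_2'\gamma_7,\ \fa_3'\delta_{13},\ \fa_3'\zeta_3,\ \delta_{13}\zeta_3,\ \zeta_3^2).\]
The ring \(\Lambda'/\fa_2'\) is polynomial over \(\F_2\) on generators of degrees \(4,6,16,24\), and \(\Lambda'/\fa_3'\) is polynomial over \(\F_3\) on generators of degrees \(18,24,27\). The kernel of the cycle map to \(H^*(BE_6;\Z)\) is the ideal generated by \(\zeta_3\).
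\end{theorem}
For both groups, an integral cohomology class of even degree turns out to be algebraic exactly when its reductions modulo \(2\) and \(3\) are killed by all Milnor operations. In particular \(x_8^2\) is algebraic (Corollary \ref{image}).

Section \ref{cob} reduces the computation modulo a prime to complex cobordism. It uses the projective bundle theorem and Gysin sequences which break up for reasons of parity. The geometry there is the stratification method of \cite{Ve}, \cite{Vi} and \cite{G}, combined with a cobordism version of the transfer of \cite{To3}. In Section \ref{milnor}, we put the Milnor operations into a normal form. In Section \ref{modp}, we use this form to compute the Chow rings modulo \(p\) with the Adams spectral sequence, which is the tool used at odd primes in \cite{KaY}. The integral rings are assembled in Section \ref{integral}.

\textbf{Conventions. }
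\begin{enumerate}
\item Chow rings and rings of Weyl invariants are graded by codimension. Cohomology rings have their topological grading.
\item For a ring \(R\) and an \(R\)-module \(M\), we write \(R\ltimes M\) for the trivial square-zero extension.
\item By Venkov's theorem we mean that \(H^*(BH;\F_p)\) is a finite \(H^*(BG;\F_p)\)-module for every inclusion \(H\subseteq G\) of reductive groups (see \cite[\S 2]{Q}).
\end{enumerate}

\section{Cobordism of classifying spaces}\label{cob}
\subsection{Good groups}
Let \(\Omega^*\) be algebraic cobordism of smooth quasi-projective varieties. We need the following results of \cite{LM}. The theory \(\Omega^*\) has right exact localization sequences, satisfies the projective bundle theorem and is invariant under torsors for vector bundles. There is a morphism of oriented theories \(cl:\Omega^*(X)\longrightarrow MU^{2*}(X)\), which identifies \(\mathbb{L}=\Omega^*(\mathrm{Spec}\,\mathbb{C})\) with \(MU^*\), and \(\Omega^*(X)\otimes_{\mathbb{L}}\Z=CH^*(X)\). We have \(\Omega^i(X)=0\) for \(i>\dim X\). Finally, by the generalized degree formula, a class supported in codimension \(\geq c\) is an \(\mathbb{L}\)-linear combination of classes of degree \(\geq c\). For connected \(X\), the same formula shows that a class in \(\Omega^0(X)\) restricting to \(1\) at a point is a unit.

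Let \(G\) be a linear algebraic group. A \emph{system} for \(G\) is a chain of representations \(V_1\subseteq V_2\subseteq\cdots\) with invariant open subsets \(U_n\subseteq V_n\), such that \(U_n\subseteq U_{n+1}\), each \(U_n\) is a \(G\)-torsor over a quasi-projective variety \(B_n\), and the codimension of \(V_n\setminus U_n\) tends to infinity. Systems exist, and \(CH^iBG=CH^iB_n\) for \(n\gg0\) (see \cite{To1}). By a \(G\)-variety we mean a smooth invariant locally closed subvariety \(X\) of the projective space of a representation. We set \(X_n=(X\times U_n)/G\).

A tower of abelian groups \(\{M_n\}\) is \emph{pro-zero} if for each \(m\) the map \(M_n\longrightarrow M_m\) vanishes for some \(n\). A map of towers with pro-zero kernel and cokernel is an isomorphism in the abelian category of pro-objects.
\begin{definition}
A \(G\)-variety \(X\) is good if the kernel and cokernel of \(cl:\{\Omega^*(X_n)\}\longrightarrow\{MU^*(X_n)\}\) are pro-zero, where the target includes the odd degrees. The group \(G\) is good if the point is a good \(G\)-variety.
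\end{definition}
This does not depend on the system. Indeed, if \(U_n'\) is another one, then \((X\times U_n\times U_n')/G\) is obtained from a vector bundle over \(X_n\) by removing a closed subset of codimension \(c_n\to\infty\). On \(\Omega^*\), the pull-back from \(X_n\) is onto, and its kernel dies on \(X_m\) once \(c_n>\dim X_m\). Topologically, the mapping cones have finite homotopy type and their connectivity tends to infinity, so the tower of their reduced cobordism groups is pro-zero.
\begin{lemma}\label{closure}
\begin{enumerate}
\item A group is good if its quotient by the unipotent radical is good.
\item If \(G\) has finitely many orbits on \(\PP(V)\) for some representation \(V\neq0\), and all stabilizers are good, then \(G\) is good.
\item The product of a good group and a diagonalizable group is good. In particular, diagonalizable groups are good.
\end{enumerate}
\end{lemma}
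\begin{proof}
(1) For a Levi subgroup \(L\), the map \(U_n/L\longrightarrow U_n/G\) is a composite of torsors under vector bundles.

(2) An orbit \(G/H\) with \(H\) good is good, since \((G/H)_n=U_n/H\). Let \(Y\subseteq X\) be a smooth closed invariant subvariety with \(Y\) and \(X\setminus Y\) good. The Gysin sequence shows that \(MU^{odd}(X_n)\) is pro-zero, and that
\[0\longrightarrow MU^{ev}(Y_n)\longrightarrow MU^{ev}(X_n)\longrightarrow MU^{ev}((X\setminus Y)_n)\longrightarrow0\]
is an exact sequence of pro-objects. Comparing with the right exact sequence for \(\Omega^*\), we see that \(X\) is good. By induction on the number of orbits, \(\PP(V)\) is good. By the projective bundle theorem, the map \(cl\) for \(B_n\) is a direct summand of the map \(cl\) for \(\PP(V)_n\).

(3) For \(G\times\mathbb{G}_m\), use the spaces \(B_n\times\PP^{n-1}\). For \(G\times\mu_d\), use the complement of the zero section in \(O(-d)\) over them. Let \([d](t)\) be the \(d\)-series of the formal group law. By the Gysin sequence, the algebraic cobordism of this complement is \(\Omega^*(B_n)[t]/(t^n,[d](t))\), and it suffices to show that the kernel of \([d](t)\) on \(MU^*(B_n)[t]/(t^n)\) is pro-zero.

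For this we may fix \(m\) and consider the tower \(MU^*(B_m)[t]/(t^n)\). By Landweber's filtration theorem \cite{La}, \(MU^*(B_m)\) has a finite filtration whose quotients are shifts of \(MU^*\) or of the domains \(MU^*/(\ell,v_1,\ldots,v_j)\), with \(\ell\) prime and \(j\geq0\). Over each of these domains \([d](t)\) is nonzero, say of order \(s\), so the kernel consists of the multiples of \(t^{n-s}\) and is pro-zero. We conclude by the snake lemma.
\end{proof}
\begin{lemma}\label{transfer}
Let \(G\) be connected, with good subgroups \(H_1,H_2\) such that the Euler characteristics \(\chi(G/H_1)\) and \(\chi(G/H_2)\) are coprime. Then \(G\) is good.
\end{lemma}
\begin{proof}
Let \(H=H_i\). By equivariant resolution of singularities, \(G/H\) is the complement of a simple normal crossing divisor \(\Delta\) in a projective \(G\)-variety \(Y\). The components of \(\Delta\) are invariant. Let \(\pi:Y_m\longrightarrow B_m\) be the projection and let \(\eta_i\) be the top Chern class of the bundle on \(Y_m\) induced by \(\Omega^1_Y(\log\Delta)\).

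We claim that in both theories \(\eta_i\) annihilates every class vanishing on \(U_m/H\). Along each component of \(\Delta_m\), the residue maps the bundle onto the trivial line bundle. Hence \(\eta_i\) restricts to zero there, and the claim for \(\Omega^*\) follows from localization and the projection formula. In topology, a partition of unity gives a continuous section all of whose residues have positive real part. So \(\eta_i\) lifts to \(MU^*(Y_m,O)\) for an open neighbourhood \(O\) of \(\Delta_m\), and its product with a class from \(MU^*(Y_m,Y_m\setminus\Delta_m)\) is zero.

By the logarithmic Gauss--Bonnet formula, \(\nu_i=\pi_*\eta_i\) restricts to \(\pm\chi(G/H_i)\) at a point. So some integral combination of \(\nu_1\) and \(\nu_2\) is a unit of \(\Omega^0(B_m)\). Choose \(n\) such that the kernel and cokernel of \(cl\) for \(U_n/H_i\) die at level \(m\), for \(i=1,2\). If \(x\in\Omega^*(B_n)\) and \(cl(x)=0\), then \(\eta_i\pi^*(x|_{B_m})=0\). Thus \(\nu_ix|_{B_m}=0\) for both \(i\), and \(x|_{B_m}=0\). If \(y\in MU^*(B_n)\), then \(\pi^*(y|_{B_m})\) agrees on \(U_m/H_i\) with \(cl(x)\) for some \(x\in\Omega^*(Y_m)\). Thus \(cl(\nu_i)y|_{B_m}=cl(\pi_*(\eta_ix))\), and \(y|_{B_m}\) is in the image of \(cl\).
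\end{proof}

\subsection{Orbits in projective spaces}
We use the following orbit classifications, from \cite{Ig} for spinors and from \cite{Ma} for \(E_6\). Except in the third row, the group has an invariant quadratic or cubic form, and its centre acts faithfully as the group of scalars preserving that form. The lines on which the form is nonzero make up one orbit, and the third column gives the stabilizer of a nonzero vector on such a line. The remaining nonzero vectors form one or two orbits, each stable under scaling. The last column gives their stabilizers modulo the unipotent radical.
\begin{equation}\label{orbits}
\begin{array}{c|c|c|c}
\textrm{group}&\dim V&\textrm{form}\neq0&\textrm{other orbits}\\\hline
Spin_7&8&G_2&SL_3\\
Spin_9&16&Spin_7&G_2,\ SL_4\\
Spin_{10}&16&-&Spin_7,\ SL_5\\
E_6&27&F_4&Spin_9,\ Spin_{10}
\end{array}
\end{equation}
\begin{proposition}\label{good}
The groups \(F_4\) and \(E_6\) are good. Hence, for these groups and every prime \(p\), we have an isomorphism of graded rings
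\[CH^*(BG)/p\cong\varprojlim_nMU^*(B_n)\otimes_{MU^*}\F_p.\]
\end{proposition}
\begin{proof}
The second statement follows from the first by applying \(-\otimes_{\mathbb{L}}\F_p\) and taking the limit in each degree. For the first, we use Lemma \ref{closure} repeatedly. Recall that an irreducible representation of the derived group of a connected reductive group \(L\) extends to \(L\).

(a) \emph{If the derived group of \(L\) is a product of special linear groups, then \(L\) is good.} Indeed, \(L\) is transitive on the lines in the standard representation of one factor, and the reductive quotient of the stabilizer is a smaller group of the same kind.

(b) \emph{\(PGL_p\) is good for \(p\) prime.} Let \(H\) be generated by the diagonal torus and the group \(C_p\) of cyclic permutations. It acts by conjugation on the projective space of the span of the matrix units \(E_{i,i+1}\), \(i\in\Z/p\). The orbits of the torus are the coordinate strata. The stabilizer on the open stratum is \(\mu_p\times C_p\). The other strata are permuted freely by \(C_p\), so their stabilizers lie in the torus. Thus \(H\) is good. Now apply Lemma \ref{transfer} to \(H\) and \(GL_{p-1}\), where the Euler characteristics are \((p-1)!\) and \(p\).

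(c) \emph{\((SL_p\times SL_p)/\mu_p\) is good for \(p=2,3\).} Its orbits on the projective space of \(p\times p\) matrices are given by the rank. In rank \(p\) the stabilizer is \(PGL_p\times\mu_p\). A Levi subgroup of the stabilizer is the image of \(GL_{p-1}\times GL_{p-1}\) in rank \(1\), and of \(GL_2\times\mathbb{G}_m\) in rank \(2<p\). These are covered by (a).

(d) \emph{\(G_2\) is good}, by Lemma \ref{transfer} for the subgroups \((SL_2\times SL_2)/\mu_2\) and \(SL_3\), where the Euler characteristics are \(3\) and \(2\). So is every connected reductive group with derived group \(G_2\), being the product of \(G_2\) and a torus.

(e) Let \(L\) be connected reductive, with derived group in the first column of \eqref{orbits}. The stabilizer in \(L\) of a line on which the form is nonzero is the direct product of the group in the third column and the centre of \(L\). The other stabilizers of lines are connected, and the derived groups of their reductive quotients are listed in the last column. Going through the first three rows in order, we see that \(L\) is good whenever its derived group is \(Spin_7\), \(Spin_9\) or \(Spin_{10}\).

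Now \(F_4\) is good by Lemma \ref{transfer} for the subgroups \(Spin_9\) and \((SL_3\times SL_3)/\mu_3\), where the Euler characteristics are \(3\) and \(32\). The argument of (e) for the last row then shows that \(E_6\) is good.
\end{proof}

\section{A normal form for the Milnor operations}\label{milnor}
From now on \(G\) is \(F_4\) or \(E_6\), \(p\) is \(2\) or \(3\), and \(H=H^*(BG;\F_p)\). We denote a maximal torus of \(G\) by \(T_G\), and we set \(S_G=CH^*BT_G\) and \(I_G=S_G^W\). The Milnor operation \(Q_j\) is a derivation of degree \(2p^j-1\).

Below we choose an elementary abelian \(p\)-subgroup \(A\subseteq G\) of rank \(n\). We write \(N\) and \(\Hb\) for the kernel and image of \(\res:H\longrightarrow H^*(BA;\F_p)\). We also define a polynomial ring \(R=D[e]\subseteq\Hb\), with the following degrees.
\[\begin{array}{c|c|c|c}
(G,p)&n&\textrm{generators of }D&e\\\hline
(F_4,2),\ (E_6,2)&5&8,12,32,48&14\\
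(F_4,3)&3&36,48&26\\
(E_6,3)&4&36,48,54&26
\end{array}\]
Let \(m\in R\) be a monomial and let \(r(m)\) be the exponent of \(e\) in \(m\). We call \(J\subseteq\{0,\ldots,n-1\}\) \emph{admissible} for \(m\) in two cases: if \(J\subseteq\{0,1,2\}\), or if \((G,p)\) is \((F_4,2)\) or \((E_6,3)\) and \(m\) is divisible by the last generator of \(D\).
\begin{proposition}\label{normal}
The localization of \(H^*(BA;\F_p)\) at the monomials of \(R\) has elements \(\theta_i\) of degree \(1-2p^i\) and \(R\)-linear odd derivations \(\partial_i\), for \(0\leq i<n\), with the following properties. We write \(\theta_J=\prod_{i\in J}\theta_i\).
\begin{enumerate}
\item We have \(\partial_i\theta_j=\delta_{ij}\), and \(Q_j=\sum_ir_{ji}\partial_i\) with \(r_{ji}\in R\) for all \(j\geq0\). For \(j<n\), we have \(r_{jj}=1\) and \(r_{ji}=0\) if \(i>j\).
\item The elements \(m\theta_J\), where \(m\in R\) is a monomial, \(J\) is admissible for \(m\) and \(|J|\leq2r(m)\), form a basis of \(\Hb\).
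\item The ideal \(N\) is concentrated in even degrees.
\item The kernel of \(H^{ev}\longrightarrow S_G/p\) is \(\varepsilon H^{ev}\), for an element \(\varepsilon\in Q_0H\) with \(\res(\varepsilon)=e\).
\end{enumerate}
\end{proposition}
The proof occupies the rest of this section.

\subsection{The prime \(2\)}\label{two}
Let \(A=A_0\times A_1\subseteq Spin_8\subseteq F_4\subseteq E_6\), where \(A_0\cong(\Z/2)^3\) is the subgroup of \(G_2\) acting diagonally on the standard basis of the octonions and \(A_1\) is the centre of \(Spin_8\). Let \(y_1,y_2\) be a basis of \(H^1(BA_1;\F_2)\) and set
\[\Phi(X)=\prod_{\xi\in H^1(BA_0;\F_2)}(X+\xi)=X^8+aX^4+bX^2+cX,\]
\[Y_k=\Phi(y_k),\qquad u=Y_1^2+Y_1Y_2+Y_2^2,\qquad w=Y_1Y_2(Y_1+Y_2).\]
Every element of \(H^1(BA;\F_2)\) is a root of the additive polynomial \(\Phi^4+u\Phi^2+w\Phi\). So \(a,b,c,u,w\) are algebraically independent. We put \(D=\F_2[a^2,b^2,u^2,w^2]\) and \(e=c^2\).

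We have \(Q_j\xi=\xi^{2^{j+1}}\) for every \(\xi\) of degree one. Let \(\Phi_j\) be obtained by applying \(Q_j\) to the coefficients of \(\Phi\). It has degree at most \(4\), and \(\Phi_j(\xi)=c\,\xi^{2^{j+1}}\) for the eight roots of \(\Phi\). Hence \(\Phi_0=cX^2\), \(\Phi_1=cX^4\) and \(\Phi_2=c(aX^4+bX^2+cX)\). It follows that \(Q_0Y_k=Q_1Y_k=0\) and \(Q_2Y_k=cY_k\). Set \(\partial_i=Q_i\) for \(i\leq2\), and
\[\partial_3=Q_3+a^2Q_2+b^2Q_1+c^2Q_0,\qquad\partial_4=Q_4+a^4Q_3+b^4Q_2+c^4Q_1.\]
These two derivations send a class \(\xi\) of degree one to \(\Phi(\xi)^2\) and \(\Phi(\xi)^4\). So they kill \(a,b,c\), and send \(Y_k\) to \(cY_k^2\) and \(cY_k^4\). On \(\F_2[a,b,c,u,w]\), in terms of the partial derivatives \(\partial_a,\ldots,\partial_w\), we obtain
\[\partial_0=c\partial_b,\quad\partial_1=c\partial_a,\quad\partial_2=c(a\partial_a+b\partial_b+c\partial_c+w\partial_w),\quad\partial_3=cw\partial_u,\quad\partial_4=cw(u\partial_u+w\partial_w).\]
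Therefore \(\partial_i\theta_j=\delta_{ij}\) for
\[\theta_0=\frac{b}{c},\qquad\theta_1=\frac{a}{c},\qquad\theta_2=\frac1c,\qquad\theta_3=\frac{u}{cw},\qquad\theta_4=\frac1{cw}.\]
For \(j\geq5\), the \(2^{j-4}\)-th power of \(\Phi^4+u\Phi^2+w\Phi\) expresses \(Q_j\) as an \(R\)-linear combination of earlier operations. This proves (1).

The \(\theta_i\) form a basis of the group of Laurent monomials in \(a,b,c,u,w\). So each Laurent monomial is uniquely \(m\theta_J\) with \(m\) a square. It is a polynomial if and only if \(m\in R\), \(|J|\leq2r(m)\), and \(w^2\) divides \(m\) in case \(J\) meets \(\{3,4\}\). Its exponents of \(u\) and \(w\) are both even if and only if \(J\subseteq\{0,1,2\}\). Thus (2) says that \(\Hb=\F_2[a,b,c,u,w]\) for \(F_4\), and that \(\Hb=\F_2[a,b,c,u^2,w^2]\) for \(E_6\).

Suppose \(G=F_4\). By Borel \cite{Bo}, \(H\) is polynomial on generators of degrees \(4,6,7,16,24\). The real \(27\)-dimensional representation restricts to \(Spin_8\) as three trivial lines and the three \(8\)-dimensional representations. On \(A\), the latter are the regular representation of \(A_0\) twisted by the three nontrivial characters of \(A_1\). So the total Stiefel--Whitney class restricts to \(s^3+us+w\), where \(s=1+a+b+c\). Hence \(\Hb\) contains \(a,b,c,u,w\). Comparing Poincar\'e series gives \(H\cong\Hb=\F_2[a,b,c,u,w]\), so (2) and (3) hold. The domain \(H/(c)\) has dimension \(4\), so it injects into \(S/2\) by Venkov's theorem. This gives (4), with \(\varepsilon=c^2=Q_0(bc)\).

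Suppose \(G=E_6\). By \cite{KoM} and \cite{Td2},
\[H=\F_2[x_4,x_6,x_7,x_{10},x_{18},x_{32},x_{34},x_{48}]/(x_7x_{10},\ x_7x_{18},\ x_7x_{34},\ \psi),\]
where \(\deg x_i=i\) and \(\psi\) is a relation of degree \(68\) containing the monomials \(x_{34}^2\) and \(x_{10}^2x_{48}\). Since \(E_6/F_4\) is \(8\)-connected (see \cite{Co}), the classes \(x_4,x_6,x_7\) restrict to \(a,b,c\). Hence \(x_{10},x_{18},x_{34}\) restrict to zero. The Chern classes of the \(27\)-dimensional representation restrict to the squares of the above Stiefel--Whitney classes, so \(\Hb\) contains \(u^2\) and \(w^2\). Comparing Poincar\'e series gives \(\Hb=\F_2[a,b,c,u^2,w^2]\) and \(N=(x_{10},x_{18},x_{34})\), whence (2) and (3).

Modulo \(x_7\), the polynomial \(\psi\) is irreducible. Indeed, proper factors would be monic and linear in \(x_{34}\), so they would have degree \(34\) and could not involve \(x_{48}\). Thus \(H/(x_7)\) is a domain of dimension \(6\), and it injects into \(S_G/2\) by Venkov's theorem. This gives (4), with \(\varepsilon=x_7^2=Q_0(x_6x_7)\).

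\subsection{The prime \(3\)}\label{three}
The group \(F_4\) contains a subgroup \(A_0\cong(\Z/3)^3\) with Weyl group \(SL_3(\F_3)\). The Weyl group of \(A_0\times\mu_3\) in \(E_6\) is the subgroup of \(SL_4(\F_3)\) fixing \(\mu_3\) pointwise (see \cite{KM1}). We take \(A=A_0\) for \(F_4\) and \(A=A_0\times\mu_3\) for \(E_6\). Let \(\xi_1,\xi_2,\xi_3\) be a basis of \(H^1(BA_0;\F_3)\), and put \(y_k=Q_0\xi_k\) and \(\omega=\xi_1\xi_2\xi_3\). Let \(t=Q_0\xi_4\in H^2(B\mu_3;\F_3)\) be the class of the central character of the \(27\)-dimensional representation \(V\). Set
\[e=\det(y_k^{3^i})_{0\leq i\leq2,\,1\leq k\leq3},\qquad\Phi(X)=\prod_{y\in\langle y_1,y_2,y_3\rangle}(X-y)=X^{27}-d_1X^9+d_2X^3-e^2X,\qquad g=\Phi(t).\]
We take \(D=\F_3[d_1,d_2]\) for \(F_4\) and \(D=\F_3[d_1,d_2,g]\) for \(E_6\). The Weyl group is transitive on the \(26\) nontrivial characters of \(A_0\), so \(V|_{A_0}\) is the regular representation. Thus the total Chern class of \(V\) restricts to \(A_0\times\mu_3\) as
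\begin{equation}\label{chern}
\Phi(1+t)=1-d_1+d_2-e^2+g.
\end{equation}

The operation \(Q_j\) kills the \(y_k\) and \(t\), and sends \(\xi_k\) to \((Q_0\xi_k)^{3^j}\). Set \(\partial_i=Q_i\) for \(i\leq2\) and, for \(E_6\),
\[\partial_3=Q_3-d_1Q_2+d_2Q_1-e^2Q_0.\]
Then \(\partial_3\) kills \(\xi_1,\xi_2,\xi_3\) and sends \(\xi_4\) to \(g\). Let the \(\theta_i\) be the linear combinations of the \(\xi_k\) dual to the \(\partial_i\). Then
\[\omega=\pm e\,\theta_0\theta_1\theta_2,\qquad\omega\xi_4=\pm eg\,\theta_0\theta_1\theta_2\theta_3.\]
All the \(Q_0\xi_k\) are roots of \(\Phi\) in the case of \(F_4\), and of \(\Phi^3-g^2\Phi\) in the case of \(E_6\). The \(3^k\)-th powers of these additive polynomials express each \(Q_j\) with \(j\geq n\) through earlier operations. This proves (1).

We use three known results.
\begin{enumerate}
\item[(i)] (M\`ui, Kameko--Mimura; see \cite{KM1} and \cite[Theorem 4.1]{KM2}.) The Weyl invariants in \(H^*(BA;\F_3)\) form a free \(R\)-module. In our notation, a basis consists of \(1\), the \(e\theta_J\) with \(\emptyset\neq J\subseteq\{0,1,2\}\) and, for \(E_6\), the \(eg\theta_J\) with \(3\in J\).
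\item[(ii)] (Toda \cite{Td1}.) The ring \(H^*(BF_4;\F_3)\) has generators \(x_i\) of degrees \(i=4,8,9,20,21,25,26,36,48\). Up to signs and decomposables, each of \(x_8,\ldots,x_{26}\) is obtained from an earlier generator by a Steenrod operation. A basis over \(\F_3[x_{36},x_{48}]\) is
\[\{x_4^ix_8^jx_{20}^k\mid k\leq2\}\cup\{x_{26}^ix_9^jx\mid j\leq1,\ x\in\{1,x_{20},x_{21},x_{25}\}\}.\]
\item[(iii)] (Kameko--Mimura \cite{KM2}, see also \cite[Theorem 2.2]{Y}.) For both groups, restriction induces an isomorphism \(H^{ev}/(Q_1Q_2x_4)\cong(S_G/3)^W\), where \(x_4\) is the reduction of a generator of \(H^4(BG;\Z)\).
\end{enumerate}
Since \(P^1Q_0\omega=Q_1\omega\) and \(P^3Q_1\omega=Q_2\omega\), Steenrod operations produce from \(Q_0\omega\) all the \(e\theta_J\) with \(J\subsetneq\{0,1,2\}\). We will see that \(\res(x_4)=\pm Q_0\omega\). Then (4) follows from (iii) with \(\varepsilon=\pm Q_2Q_1x_4\), because \(Q_1x_4=-Q_0P^1x_4\).

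Suppose \(G=F_4\). If \(\res(x_4)\) were zero, then \(\Hb\) would be generated by two elements by (ii), against Venkov's theorem. So \(\res(x_4)=\pm Q_0\omega\) by (i). The invariants are one-dimensional in the degree of each generator, and nonzero decomposable invariants have degree at least \(29\). Hence \(x_4,x_8,x_9,x_{20},x_{21},x_{25},x_{26}\) restrict, up to sign, to
\[e\theta_1\theta_2,\quad e\theta_0\theta_2,\quad e\theta_2,\quad e\theta_0\theta_1,\quad e\theta_1,\quad e\theta_0,\quad e.\]
By Venkov's theorem again, \(x_{36},x_{48}\) restrict to \(\pm d_1,\pm d_2\). The basis elements \(x_4^ix_8^jx_{20}^k\) with \(i+j+k\geq2\) restrict to zero. The others go, up to sign, bijectively to the \(e^r\theta_J\) with \(|J|\leq2r\). This proves (2) and (3), and shows that \(N\subseteq(x_4,x_8,x_{20})^2\).

Suppose \(G=E_6\), and write \(N_F\), \(\Hb_F\) for the kernel and image just computed. The map \(\res\) factors through \(H^*(BF_4;\F_3)\otimes H^*(B\mu_3;\F_3)\).

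Let \(x\in N\) have odd degree. Its restriction to \(F_4\times\mu_3\) lies in \(N_F\otimes H^*(B\mu_3;\F_3)\), and it vanishes on \(T\times\mu_3\subseteq T_G\). Now \(N_F\) injects into \(S/3\): if \(\varepsilon y\in N_F\), then \(y\in N_F\), and writing \(\varepsilon=Q_0\varepsilon'\) we get \(\varepsilon y=Q_0(\varepsilon'y)=0\) by (3) for \(F_4\). So \(x\) vanishes on \(F_4\times\mu_3\). In other words, its pull-back to the equivariant cohomology of \(\PP(V)\) vanishes on the open orbit. By \eqref{orbits}, the other two orbits have even equivariant cohomology modulo \(3\). The Gysin sequences and the projective bundle theorem give \(x=0\), proving (3).

For (2), note first that \(x_4\) restricts nontrivially to \(F_4\). Since \(H^3(BF_4;\F_3)=0\), the invariant \(\omega\xi_4\) does not occur in \(\res(x_4)\), so \(\res(x_4)=\pm Q_0\omega\). With \eqref{chern}, this shows that \(\Hb\) contains \(R\) and \(\Hb_F\).

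Next we find a class of degree \(10\). The weights of \(V\) on \(Spin_{10}\times\mathbb{G}_m\) are \(4h\), the \(-2h\pm s_i\), and the \(h+\frac12\sum\pm s_i\) with an even number of minus signs. Here \(h,s_1,\ldots,s_5\) are coordinates on \(T_G\) after inverting \(2\). The sum of the fifth powers of the weights is \(15\) times
\[48h^5-8h^3\sum s_i^2-h\sum s_i^4+2h\sum_{i<j}s_i^2s_j^2+4s_1s_2s_3s_4s_5.\]
By (iii), the reduction of this invariant comes from a class \(x_{10}\in H^{10}\). Restriction to \(T\times\mu_3\) sets \(s_5=0\) and \(h=t\), and then the coefficient of \(t^3\) is nonzero. As \(N_F\) vanishes in degree \(4\), we get \(\res(x_{10})\neq0\). By (i), \(\res(x_{10})=\pm Q_0Q_1(\omega\xi_4)\). Applying \(P^3\) and then \(P^1\) gives \(Q_0Q_2(\omega\xi_4)\) and \(Q_1Q_2(\omega\xi_4)\), up to sign. Thus \(\Hb\) contains the three elements \(eg\theta_i\theta_3\), and also \(eg\theta_3\). Multiplying by elements of \(R\) and \(\Hb_F\), we see that it contains all the elements listed in (2).

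By (i), the invariants are spanned by those elements together with the \(D\)-multiples of
\[\omega,\quad\omega\xi_4,\quad Q_0(\omega\xi_4),\quad Q_1(\omega\xi_4),\quad Q_2(\omega\xi_4).\]
The quotient of \(H^*(BA_0;\F_3)^{SL_3(\F_3)}\otimes H^*(B\mu_3;\F_3)\) by \(\Hb_F\otimes H^*(B\mu_3;\F_3)\) is \(\F_3[d_1,d_2,t]\{\omega,\omega\xi_4\}\), and \(\Hb\) maps to zero there. The five elements map, up to sign, to \(\omega,\omega\xi_4,t\omega,t^3\omega,t^9\omega\). These are independent over \(D\), because \(g\) is monic of degree \(27\) in \(t\). This proves (2) and completes the proof of Proposition \ref{normal}.

\section{Chow rings modulo \(p\)}\label{modp}
Set \(P=\res^{-1}(R)\subseteq H\), and let \(\varphi:P\longrightarrow R\longrightarrow R/(e)=D\) be the natural map.

Let \(M\) be one of \(N\), \(H\), \(\Hb\), and let \(v_j\) be a variable of degree \(2-2p^j\) for each \(j\geq0\). Denote by \(C^s(M)\) the graded group of homogeneous, possibly infinite, sums \(\sum x_\alpha v^\alpha\) with \(x_\alpha\in M\) and \(|\alpha|=s\). It is profinite in each total degree. Let \(\EE^s(M)\) be its cohomology for the differential \(d=\sum_jv_jQ_j\), and let \(\EE^s_+(M)\) be the closure of \(\sum_jv_j\EE^{s-1}(M)\).
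\begin{lemma}\label{koszul}
The groups \(\EE^s(H)\) are concentrated in even total degrees. We have \(\EE^0(H)=P\), and \(\EE^s(H)=\EE^s_+(H)\) for \(s\geq2\). The ring \(P\) acts on \(K=\EE^1(H)/\EE^1_+(H)\) through \(\varphi\), and \(K\) is a free \(D\)-module. It is isomorphic to \(\EE^1(\Hb)/\EE^1_+(\Hb)\), which has the \(\F_p\)-basis
\[d(m\theta_J),\qquad\textrm{\(J\) admissible for \(m\)},\quad|J|=2r(m)+1\geq3.\]
\end{lemma}
\begin{proof}
We first treat \(\Hb\). Set \(v_i'=\sum_jr_{ji}v_j\) for \(i<n\) and \(v_j'=v_j\) for \(j\geq n\). By Proposition \ref{normal}(1), this is a unitriangular change of variables over \(R\). So it is a continuous automorphism and it does not affect the definition of \(\EE^s_+\). Now \(d=\sum_{i<n}v_i'\partial_i\). By Proposition \ref{normal}(2), the complex is a product of subcomplexes indexed by the monomials \(m\in R\) and the monomials in the \(v_j'\), \(j\geq n\). The factor for \(m\) is the Koszul complex over \(\F_p[v_0',\ldots,v_{n-1}']\) of those \(v_i'\) for which \(\{i\}\) is admissible, truncated to exterior degrees at most \(2r(m)\).

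The full Koszul complex is exact in positive exterior degrees. So the homology of the truncation is generated by \(m\) and, if \(r(m)>0\), by the elements \(d(m\theta_J)\) with \(J\) admissible and \(|J|=2r(m)+1\). The latter are linear in the \(v_i'\) and independent over \(\F_p\), and they lie in the top exterior degree, where there are no boundaries. All these generators have even total degree. Multiplication by a monomial of \(D\) sends basis elements to basis elements, while \(e\,d(m\theta_J)=d(em\theta_J)\) is a boundary. This proves the statements for \(\Hb\), with \(\EE^0(\Hb)=R\).

By Proposition \ref{normal}(3), the \(Q_j\) vanish on \(N\). Hence \(\EE^s(N)\) is even, and equals \(\EE^s_+(N)\) for \(s\geq1\). By parity, the sequences
\[0\longrightarrow\EE^s(N)\longrightarrow\EE^s(H)\longrightarrow\EE^s(\Hb)\longrightarrow0\]
are exact. By compactness, \(\EE_+^s(H)\) maps onto \(\EE_+^s(\Hb)\). The statements for \(H\) follow.
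\end{proof}
\begin{proposition}\label{chowp}
The cycle map induces an exact sequence
\[0\longrightarrow K\longrightarrow CH^*(BG)/p\longrightarrow P\longrightarrow0.\]
The ideal \(K\) has square zero, and its \(P\)-module structure is that of Lemma \ref{koszul}.
\end{proposition}
\begin{proof}
Let \(\mathscr{M}=\varprojlim BP^*(B_n)\otimes\Z_p\) be the \(p\)-complete Brown--Peterson cohomology of \(BG\), which is profinite in each degree. Let \(\mathscr{M}_+\) be the closure of \(\sum_{j\geq0}v_j\mathscr{M}\), where \(v_0=p\). For a finite complex \(X\), we have \(MU^*(X)\otimes_{MU^*}\F_p=BP^*(X)\otimes_{BP^*}\F_p\). So Proposition \ref{good} and compactness give \(CH^*(BG)/p=\mathscr{M}/\mathscr{M}_+\).

Consider the Adams spectral sequence for \(\mathscr{M}\) (compare \cite{KaY}). By change of rings, its \(E_2\)-term is \(Ext(\F_p,H)\) over the exterior algebra on the \(Q_j\), that is, \(E_2^s=\EE^s(H)\). It collapses by Lemma \ref{koszul}. Being conditionally convergent, it then converges strongly (see \cite[Theorem 7.1]{Bd}). Thus \(\mathscr{M}\) has a separated multiplicative filtration with \(F^s/F^{s+1}=\EE^s(H)\). The spectra in the Adams tower are of finite type, so the \(F^s\) are closed and these identifications are continuous.

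Clearly \(\mathscr{M}_+\subseteq F^1\), and its image in \(F^1/F^2\) is \(\EE^1_+(H)\). For \(s\geq2\), the image of \(\mathscr{M}_+\cap F^s\) in \(F^s/F^{s+1}\) is closed and contains every \(v_j\EE^{s-1}(H)\), so it is everything. By compactness, \(F^2\subseteq\mathscr{M}_+\). Therefore \(\mathscr{M}/F^1=P\) and \(F^1/\mathscr{M}_+=K\). The statements about products follow from multiplicativity of the spectral sequence.
\end{proof}

\section{Integral Chow rings}\label{integral}
The torsion index of both groups is \(6\) (see \cite{To2}). This means that there is \(z\in S_G\) whose push-forward along the flag bundle over \(BG\) is \(\pi_*z=6\). For \(x\in CH^*BG\) and \(f\in I_G\), the projection formula and the isomorphism \(CH^*(BG)_{\mathbb{Q}}\cong(I_G)_{\mathbb{Q}}\) give
\begin{equation}\label{index}
\pi_*(z\cdot x|_{T_G})=6x,\qquad\pi_*(zf)|_{T_G}=6f.
\end{equation}
The first formula also holds in integral cohomology. Hence the kernel of restriction to \(T_G\) is the torsion subgroup, and it is killed by \(6\). Moreover \(CH^*(BG)[1/6]=I_G[1/6]\).

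\subsection{The structure at one prime}
Let \(C=CH^*(BG)_{(p)}\), let \(I_p=(I_G)_{(p)}\), and let \(I_p^{alg}\subseteq I_p\) be the image of \(C\). Let \(\Gamma\) be the kernel of \(C\longrightarrow H^*(BG;\Z_{(p)})\).

Write \(\varepsilon=Q_0\varepsilon'\). For \(y\in N\) we have \(\varepsilon y=Q_0(\varepsilon'y)=0\), because \(\varepsilon'y\) is an odd element of \(N\). So \(\res\) maps \(\varepsilon P\) isomorphically onto \(eR\). If \(\varepsilon y\in P\), then \(y\in P\) by Proposition \ref{normal}(2). Hence the image of \(P\) in \(S_G/p\) is \(P|_{T_G}=P/\varepsilon P\). In particular, \(\varphi\) induces surjections from \(I_p^{alg}\) and from \(C\) onto \(D\), which we again call \(\varphi\).
\begin{proposition}\label{local}
\begin{enumerate}
\item The subring \(I_p/p\subseteq S_G/p\) is the image of \(\ker(Q_0)\subseteq H\), and \(I_p^{alg}\) is the preimage of \(P|_{T_G}\) in \(I_p\). The map \(\res\) identifies \(I_p/I_p^{alg}\) with the free \(D\)-module \(K_0\) which has the \(\F_p\)-basis
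\[m\theta_J,\qquad\textrm{\(J\) admissible for \(m\)},\quad0\notin J,\quad|J|=2r(m)\geq2.\]
\item The ideal \(\Gamma\) maps isomorphically onto a direct summand of the \(D\)-module \(K\). It is free on generators of codimensions \(5,7,11,19\) for \((F_4,2)\), and on one generator of codimension \(3\) for \((E_6,3)\). It is zero in the other two cases.
\item The restrictions to \(T_G\) and \(A\) induce an isomorphism \(C/\Gamma\cong I_p^{alg}\times_DR\).
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since \(Q_0=\partial_0\), the \(Q_0\)-homology of \(\Hb\) is \(D\oplus K_0\), which is even. So the \(Q_0\)-homology of \(H\) fits into an exact sequence
\[0\longrightarrow N\longrightarrow\ker Q_0/\mathrm{im}\,Q_0\longrightarrow D\oplus K_0\longrightarrow0.\]
The Bockstein spectral sequence degenerates by parity, so the middle term has the Poincar\'e series of \(H^*(BG;\mathbb{Q})\), and its elements lift to integral classes.

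The middle term injects into \(S_G/p\). Indeed, if \(\varepsilon y\) is a cycle with \(y\) even, then \(\res(Q_0y)=0\). So \(Q_0y=0\) by Proposition \ref{normal}(3), and \(\varepsilon y=Q_0(\varepsilon'y)\). Thus the middle term is isomorphic to \(I_p/p\). By \eqref{index}, \(pI_p\subseteq I_p^{alg}\). By Proposition \ref{chowp}, \(I_p^{alg}/pI_p\) is the image of \(P\), which is the preimage of \(D\) in the exact sequence. This proves (1).

(2) and (3). The torsion subgroup \(C_{tors}\) is killed by \(p\), and \(C/C_{tors}=I_p^{alg}\). So \(C_{tors}\) is the kernel of \(C/p\longrightarrow I_p^{alg}/p\). Likewise, the torsion of \(H^*(BG;\Z_{(p)})\) injects into \(H\). Therefore \(\Gamma=C_{tors}\cap K\) inside \(C/p\).

Map the sequence of Proposition \ref{chowp} to
\[0\longrightarrow pI_p/pI_p^{alg}\longrightarrow I_p^{alg}/p\longrightarrow P|_{T_G}\longrightarrow0.\]
We claim that \(K\) maps onto the left term. For \(f\in I_p\), let \(x\in P\) be the class of \(\pi_*(zf)\). Then \(x|_{T_G}=0\), so \(x\in\varepsilon P\). Also \(\varepsilon x=0\) by the projection formula, so \(\res(x)=0\). Hence \(x=0\), and the claim follows from \eqref{index}. The snake lemma now gives exact sequences
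\[0\longrightarrow\Gamma\longrightarrow C_{tors}\longrightarrow eR\longrightarrow0,\qquad0\longrightarrow\Gamma\longrightarrow K\longrightarrow K_0\longrightarrow0.\]
The first proves (3). The second is a sequence of \(D\)-modules and splits. So \(\Gamma\) is graded projective, hence free.

The element \(d(m\theta_0\theta_J)\) has the same degree as \(m\theta_J\). So the Poincar\'e series of \(\Gamma\) is that of the span of the basis elements \(d(m\theta_J)\) of \(K\) with \(0\notin J\). Then \(|J|=3\) and \(J\not\subseteq\{0,1,2\}\). For \((F_4,2)\), the generators over \(D\) have \(m=c^2w^2\), of degree \(62\), and \(J\) runs through the four triples in \(\{1,2,3,4\}\). Their degrees \(63-\sum_{i\in J}(2^{i+1}-1)\) are \(38,22,14,10\). For \((E_6,3)\), we have \(m=eg\) and \(J=\{1,2,3\}\), and the degree is \(81-(5+17+53)=6\).
\end{proof}

\subsection{The image in the Weyl invariants}
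\begin{proposition}\label{lambda}
The image of \(CH^*BG\) in \(I_G\) is \(\Lambda\) for \(F_4\) and \(\Lambda'\) for \(E_6\). The kernel of \(\varphi\) on it is \(\fa_p\), respectively \(\fa_p'\).
\end{proposition}
\begin{proof}
We may localize at \(p=2\) or \(p=3\).

\emph{The case \((F_4,2)\).} The image of \(H\) in \(S/2\) is \(B=\F_2[a,b,u,w]\), and \(P|_{T}=D\) is the ring of squares of elements of \(B\). An element of \(W\) acting trivially modulo \(2\) has order at most \(2\), and it splits the lattice orthogonally into its two eigenlattices. This lattice has type \(D_4\) and is indecomposable. So \(W/\{\pm1\}\), of order \(576\), acts faithfully on \(S/2\). The rank of \(S/2\) over \(B\) is \(2\cdot3\cdot8\cdot12=576\), and \(B\) is normal, so \(B=(S/2)^W\).

A polynomial over \(\F_2\) has vanishing partial derivatives if and only if it is a square, and the square root of an invariant is invariant. So the condition defining \(\Lambda_{(2)}\) says that the reduction lies in \(P|_T\). The kernel of \(\varphi\) is clearly \(\fa_2\).

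\emph{The case \((F_4,3)\).} Let \(q\) be the primitive invariant quadratic form, so that \(x_4|_T=\pm q\). It is nondegenerate modulo \(3\). The plane \(\Pi_3\) is the image of \(1-\sigma\), and \(q((1-\sigma)x)=3q(x)\), so \(q\) vanishes on \(\Pi_3\). The ideal of \(\Pi_3\) is stable under Steenrod operations, so \(x_8\) and \(x_{20}\) vanish on \(\Pi_3\) too. Since \(N\subseteq(x_4,x_8,x_{20})^2\), the elements of \(N\) vanish there together with their first derivatives. By Venkov's theorem, \(\F_3[\Pi_3]\) is finite over the image of \(\F_3[x_{36},x_{48}]\cong D\). Thus restriction of \(P\) to \(\Pi_3\) is \(\varphi\) followed by a finite embedding \(D\subseteq\F_3[\Pi_3]\). This identifies the kernel of \(\varphi\).

The nonzero weights of \(V\) fall into \(\sigma\)-orbits \(\{\chi_1,\chi_2,\chi_3\}\). The members of an orbit agree on \(\Pi_3\) and have sum zero, so the first derivatives of \(\prod(1+\chi_i)\) vanish on \(\Pi_3\). The same therefore holds for the Chern classes of \(V\). By \eqref{chern}, these classes generate \(P\) together with \(N\) and \(\varepsilon\). Hence \(I_3^{alg}\subseteq\Lambda_{(3)}\). Conversely, \(I_3/3=P|_T\oplus\F_3[x_{36},x_{48}]q\) by Proposition \ref{local}(1). For \(0\neq\lambda\in\F_3[x_{36},x_{48}]\), the differential of \(\lambda q\) along \(\Pi_3\) is \(\lambda\,dq\neq0\). So equality holds.

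\emph{The group \(E_6\).} We have \(CH^*B(F_4\times\mu_3)=CH^*(BF_4)[t]/(3t)\). So the image lies in \(\Lambda'\). Since \(A\subseteq F_4\times\mu_3\), the description of \(\ker\varphi\) follows from that for \(F_4\). It remains to show that every \(f\in\Lambda'_{(p)}\) has zero class in \(K_0\).

For \(p=2\), the module \(K_0\) for \(E_6\) is a submodule of the one for \(F_4\), and we are done. For \(p=3\), the reduction of \(f\) comes from a \(Q_0\)-cycle \(x\). After changing \(x\) by a boundary, we have
\[\res(x)=\lambda+\lambda_0Q_0\omega+\lambda_1Q_0Q_1(\omega\xi_4)+\lambda_2Q_0Q_2(\omega\xi_4),\qquad\lambda,\lambda_i\in\F_3[d_1,d_2,g].\]
Write the restriction of \(x\) to \(F_4\times\mu_3\) as \(\sum(\alpha_k+\beta_k\xi_4)t^k\). The assumption on \(f\) and Proposition \ref{normal}(4) show that each \(\alpha_k\) lies in the subgroup \(P+\varepsilon H^{ev}\) formed for \(F_4\). So the coefficient of \(Q_0\omega\) in \(\sum\res(\alpha_k)t^k\), with respect to the basis (i) for \(F_4\), is divisible by \(e\). This coefficient is \(\lambda_0\pm\lambda_1t^3\pm\lambda_2t^9\). As \(g\) is monic of degree \(27\) in \(t\), we get \(\lambda_0=\lambda_1=\lambda_2=0\).
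\end{proof}

\subsection{The ring structure}
It remains to split the extension of \(C/\Gamma\) by \(\Gamma\) multiplicatively.
\begin{lemma}\label{split}
There is a degree preserving derivation \(\tau:C\longrightarrow\Gamma\) which is the identity on \(\Gamma\).
\end{lemma}
\begin{proof}
Only two cases have \(\Gamma\neq0\). For \((F_4,2)\), the ring \(P=R\) is polynomial, so the square-zero extension of Proposition \ref{chowp} splits. This gives a derivation \(C\longrightarrow K\), which we compose with a \(D\)-linear projection onto \(\Gamma\).

For \((E_6,3)\), we first construct a derivation for \(F_4\). Put \(D_F=\F_3[d_1,d_2]\), and let \(\kappa\) be the generator of \(CH^2(BF_4)_{(3)}\) restricting to \(3q\). Lift \(\Pi_3\) to a plane over \(\Z\). Choose a constant vector field whose derivative of \(q\) restricts to a nonzero linear form \(\ell\) on \(\Pi_3\). For \(f\in\Lambda_{(3)}\), differentiate \(f\) along this field and restrict to the lifted plane. The result is divisible by \(3\), by the definition of \(\Lambda\). Dividing by \(3\) and reducing gives a derivation \(\Lambda_{(3)}\longrightarrow\F_3[\Pi_3]\) sending \(3q\) to \(\ell\).

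The polynomial ring \(\F_3[\Pi_3]\) is finite, hence free, over \(D_F\), and \(\ell\) belongs to a homogeneous basis for degree reasons. Taking the coefficient of \(\ell\), we obtain a derivation
\[\tau_F:CH^*(BF_4)_{(3)}\longrightarrow D_F,\qquad\tau_F(\kappa)=1.\]

Next we show that the torsion of \(C=CH^*(BE_6)_{(3)}\) injects into \(CH^*B(F_4\times\mu_3)_{(3)}\). The ring \(C\) injects into the equivariant Chow ring of \(\PP(V)\). Remove the two smaller orbits one at a time. Their \(3\)-local equivariant Chow groups are torsion-free, by \eqref{orbits} and because the torsion index of a spin group is a power of \(2\). The two Gysin maps are rationally injective. Indeed, rationally the Chow ring of each orbit is its equivariant cohomology, which is even. So at each step the kernel of the restriction is torsion-free, as required.

Let \(\zeta\in CH^3\) generate \(\Gamma\). We have \(CH^3B(F_4\times\mu_3)_{(3)}=\F_3\kappa t\oplus\F_3t^3\). The restriction of \(\zeta\) is nonzero and has zero cohomology class, so it is \(\pm\kappa t\). For \(x\in C\) with restriction \(\sum x_kt^k\), consider \(\sum\tau_F(x_k)t^k\in D_F[t]\). This is a derivation, where \(C\) acts through
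\[D\cong D_F[t^{27}-d_1t^9+d_2t^3]\subseteq D_F[t].\]
The elements \(1,t,\ldots,t^{26}\) form a \(D\)-basis of \(D_F[t]\). The coefficient of \(t\) is a derivation \(C\longrightarrow D\) sending \(\lambda\zeta\) to \(\pm\lambda\) for \(\lambda\in D\). Multiplying it by \(\pm\zeta\) gives \(\tau\).
\end{proof}
We now write \(D_p,R_p,\Gamma_p\) to indicate the prime, and \(\Lambda_G\) for \(\Lambda\) or \(\Lambda'\).
\begin{theorem}\label{final}
For \(G=F_4\) and \(G=E_6\), there is an isomorphism of graded rings
\[CH^*BG\cong\Lambda_G\times_{D_2\times D_3}\big((R_2\ltimes\Gamma_2)\times(R_3\ltimes\Gamma_3)\big),\]
where \(R_p\) acts on \(\Gamma_p\) through \(D_p\). Consequently, Theorems \ref{F4} and \ref{E6} hold.
\end{theorem}
\begin{proof}
The map is given by restriction to \(T_G\) and, for each \(p\), by \((\res,\tau)\). It is a ring homomorphism because \(\tau\) is a derivation, and it is bijective after inverting \(6\). After localizing at \(p=2\) or \(3\), it is the identity on \(\Gamma_p\), and it is bijective modulo \(\Gamma_p\) by Propositions \ref{local}(3) and \ref{lambda}.

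The inclusions \(D_p\subseteq R_p\) make the fibre product a \(\Lambda_G\)-algebra. As a module it is
\[\Lambda_G\oplus\gamma_7D_2[\gamma_7]\oplus\delta_{13}D_3[\delta_{13}]\oplus\Gamma_2\oplus\Gamma_3,\]
where \(\gamma_7\) and \(\delta_{13}\) are the elements \(e\) at \(2\) and at \(3\). Let the \(\zeta_i\) be a basis of \(\Gamma_2\) or \(\Gamma_3\) as in Proposition \ref{local}(2). By Proposition \ref{lambda}, the relations of Theorems \ref{F4} and \ref{E6} hold, and the algebras presented there have the same decomposition. Note that \(\gamma_7\delta_{13}=0\) in them, since it is killed by both \(2\) and \(3\). The kernel of the cycle map is \(\Gamma_2\oplus\Gamma_3\) by definition.
\end{proof}
\begin{coro}\label{image}
Let \(G=F_4\) or \(E_6\). A class \(x\in H^{2i}(BG;\Z)\) is algebraic if and only if its reductions modulo \(2\) and \(3\) are killed by all the \(Q_j\). The class \(x_8^2\in H^{16}(BF_4;\F_3)\) is the class of an algebraic cycle.
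\end{coro}
\begin{proof}
The common kernel of the \(Q_j\) is \(\EE^0(H)=P\), which is the image of the Chow ring by Proposition \ref{chowp}. This gives the necessity, and also the last statement, as \(x_8^2\in N\). Conversely, if the condition holds, then \(x\) differs from an algebraic class by \(6y\) for some integral class \(y\). The class \(6y=\pi_*(z\cdot y|_{T_G})\) is algebraic.
\end{proof}
\begin{remark}
For \(F_4\), Proposition \ref{local}(1) gives \(I_{(2)}=\Z_{(2)}[f_2,f_6,f_8,f_{12}]\), where the \(f_i\) reduce to \(a,b^2,u,w\). Then
\[\Lambda_{(2)}=\Z_{(2)}[f_2^2,f_6,f_8^2,f_{12}^2]+2I_{(2)}.\]
The first Chow groups of the two classifying spaces are the following.
\[\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\\hline
CH^iBF_4&\Z&0&\Z&0&\Z&\Z/2&\Z^2&(\Z/2)^2\\
CH^iBE_6&\Z&0&\Z&\Z/3&\Z&\Z&\Z^2&\Z\oplus\Z/2
\end{array}\]
\end{remark}

\end{document}
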